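# PERIODIC SOLUTIONS OF A BEAM EQUATION WITH VELOCITY DEPENDENT NONLINEARITY: A PROOF BY CONTRACTION

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Mastropietro and Procesi on small periodic solutions of the beam equation with nonlinearity $av^2+bv_t^2$, for frequencies in a Cantor set of asymptotically full measure. We first eliminate the Fourier modes that carry no small divisor. An integrating factor then shows that, on the remaining modes, the nonlinearity is small enough to compensate the divisors. The contraction principle therefore applies on an explicit set of frequencies, defined by the unperturbed spectrum alone. The proof covers every $(a,b)\neq(0,0)$ and needs no Diophantine condition on the mass.

## 1. Introduction and main results

**1.1)** Continuing a linear oscillation of a PDE to a periodic solution of the nonlinear equation usually leads to small divisors. The classical ways to handle them are KAM theory [14], [18] and the Newton scheme of Craig and Wayne [7]. Nonlinearities containing the velocity cause an additional loss of derivatives; for wave equations see [6], [4].

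We consider the problem
$$
v_{tt}+\partial_x^4v+\mu v=av^2+bv_t^2,\qquad v(0,t)=v(\pi,t)=0, \tag{1.1}
$$
with real $a,b$ and $\mu\in[0,1/8]$. Solutions are sought as sine series in $x$, and the linear frequencies are $\omega_m=\sqrt{m^4+\mu}$.

Mastropietro and Procesi [16] continued the first mode $\cos\omega_1t\,\sin x$ to a Cantor family of solutions of (1.1). Their proof uses a tree expansion of the Lindstedt series, a multiscale renormalization with infinitely many counterterms, first and second Melnikov conditions, and a Whitney extension. We know of no other proof of their theorem. The beam equations with Dirichlet conditions in [9] have odd nonlinearities without $v_t$, and reversible beam equations with derivatives are treated in [15] by a KAM theorem.

The proof below uses two ordinary contractions, the Schwarz lemma and the intermediate value theorem. It relies on no result from the papers cited, but several of its ideas have earlier sources.

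- The splitting into regular sites and well separated singular sites is that of [7].
- Contraction proofs for nonlinearities without derivatives are due to Bambusi [2] and Bambusi and Paleari [3].
- Delort [8] and Alazard and Shao [1] avoid Newton schemes by balancing small divisors against smoothing remainders. Our Lemma 4 is an elementary form of Bony's paralinearization [5].
- Removing a first order term by an exponential factor is a standard device, used for instance in [10], [11].
- Recentering the Fourier series at a resonant mode, and exploiting the analyticity of the reduced equations, follow the treatment of Hill's operator in [12], [17]. The cancellation in Lemma 6 is of the kind familiar from Sturm–Liouville eigenvalue asymptotics.

The main step is Lemma 3. It shows that the linear frequencies need no renormalization.

**1.2)** Our only assumption on the mass is the absence of exact resonances.

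**Definition 1.** *A mass $\mu\in[0,1/8]$ is nonresonant if $\omega_m\ne n\omega_1$ for all integers $n\ge1$, $m\ge2$.*

Every irrational $\mu$ is nonresonant. So is every $\mu$ in the set $M(\gamma)$ of [16], whose definition includes $|\omega_1n-\omega_m|\ge\gamma n^{-\tau_0}$ for $n\ge1$, $m\ge2$.

**Theorem 1.** *Let $\mu$ be nonresonant, $(a,b)\neq(0,0)$ and $\sigma>0$. There are constants $\varepsilon_0,C_0,q_0>0$ and a Cantor set $\mathcal C\subset(0,\varepsilon_0)$ with*
$$
\lim_{\varepsilon\to0^+}\varepsilon^{-1}\operatorname{meas}\big(\mathcal C\cap(0,\varepsilon)\big)=1
$$
*for which the following holds. For $\varepsilon\in\mathcal C$ and $\Omega=\omega_1-\varepsilon$, problem (1.1) has a real classical solution*
$$
v=\sqrt\varepsilon\sum_{n\in\mathbb Z}\sum_{m\ge1}u_{n,m}e^{in\Omega t}\sin mx,\qquad u_{n,m}=u_{-n,m},\qquad |u_{n,m}|\le\frac{C_0e^{-\sigma|n|}}{m^7}, \tag{1.2}
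$$
*and*
$$
\sup_{x,t}\big|v-2q_0\sqrt\varepsilon\cos\Omega t\,\sin x\big|\le C_0\varepsilon. \tag{1.3}
$$

The sign in $\Omega=\omega_1-\varepsilon$ needs a comment. Theorem 1 of [16] is stated for generic $a,b$ with $\Omega=\omega_1+\varepsilon$. Its proof (end of §5.2) notes that the sign must be kept or reversed according to the sign of a cubic coefficient. We compute this coefficient in Appendix A1, and obtain an expression different from (5.10) of [16]. It selects the lower side for all $(a,b)\ne(0,0)$. Proposition 1(ii) below shows that no such family exists on the upper side, so the change of sign is a necessary correction to the statement.

**1.3)** Write $v=\sum v_{n,m}e^{in\Omega t}\sin mx$ and $f(v)=av^2+bv_t^2$. Then (1.1) becomes
$$
(\omega_m^2-\Omega^2n^2)\,v_{n,m}=f_{n,m}(v),\qquad n\in\mathbb Z,\ m\ge1. \tag{1.4}
$$
We always assume $|\Omega-\omega_1|\le1/100$.

**Definition 2.** *Let $n_m$ be an integer nearest to $\omega_m/\Omega$. The sites $(\pm n_m,m)$, $m\geq1$, are called singular, and all others regular. We set*
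$$
\delta_m=\Omega n_m-\omega_m,\qquad K(\Omega)=\sup_{m\ge2}\Big(1+\frac1{m^2|\delta_m|}\Big)\in[1,\infty].
$$

On a regular site the divisor in (1.4) recovers the time derivative lost in $f$. On a singular site it falls short by the factor $|\delta_m|$, which prevents a direct contraction argument. We shall see, however, that once the regular equations hold, $f_{n_m,m}$ is smaller than expected by a factor $|\delta_m|+m^{-2}$. The total cost of the small divisors is then the single number $K(\Omega)$, and the theorem splits into two independent statements.

**Proposition 1.** *Let $\mu\in[0,1/8]$, $(a,b)\ne(0,0)$ and $\sigma>0$.*

*(i) There are $\kappa,C_0,q_0>0$ such that, if $\varepsilon>0$, $\Omega=\omega_1-\varepsilon$ and $\varepsilon K(\Omega)\le\kappa$, then (1.1) has a real classical solution satisfying (1.2) and (1.3).*

*(ii) There is no sequence of real solutions with $\Omega=\omega_1+\varepsilon$, $\varepsilon\to0^+$, which satisfy (1.2) with a fixed $C_0$ and for which $\varepsilon^{-1/2}v-c\cos\Omega t\,\sin x\to0$ uniformly, with a constant $c\neq0$.*

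**Proposition 2.** *Let $\mu$ be nonresonant, and let $\mathcal G$ be the set of $\varepsilon\in(0,1/100]$ such that*
$$
|(\omega_1-\varepsilon)n-\omega_m|\ge\varepsilon\,m^{-3/2}\qquad\text{for all } n\ge1,\ m\ge2. \tag{1.5}
$$

*(i) $\varepsilon^{-1}\operatorname{meas}(\mathcal G\cap(0,\varepsilon))\to1$ as $\varepsilon\to0^+$.*

*(ii) $\varepsilon K(\omega_1-\varepsilon)\to0$ as $\varepsilon\to0$ in $\mathcal G$.*

**1.4)** *Proof of Theorem 1.* By Proposition 2(ii), there is $\varepsilon_0>0$ such that Proposition 1(i) applies to every $\varepsilon\in\mathcal G\cap(0,\varepsilon_0)$.

The set $\{0\}\cup(\mathcal G\cap(0,\varepsilon_0/2])$ is compact. It is nowhere dense, because $\mathcal G$ omits the points $\omega_1-\omega_m/n$ with $m\geq2$, and these are dense in $(0,1/100)$. By the Cantor–Bendixson theorem [13, §6], deleting countably many points makes it perfect. Let $\mathcal C$ be the resulting Cantor set with the origin removed. Its density at $0$ is given by Proposition 2(i). ∎

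Sections 2–4 prove Proposition 1, and Section 5 proves Proposition 2. The constants $C$, and those implied by $O(\cdot)$, depend only on $a,b,\mu,\sigma$.

## 2. Elimination of the regular sites

**2.1)** We have $0.99\le\Omega\le1.1$ and $0\le\omega_m-m^2\le1/16$. Hence $n_1=1$, $n_2=4$, and for $m\ge2$
$$
n_{m+1}-n_m\ge\frac{2m+15/16}{1.1}-1\ge m+1 .
$$
It follows that
$$
|n_j-n_m|\ge\max(j,m)\ \ (j\ne m),\qquad \tfrac12m^2\le n_m\le2m^2,\qquad n_m\ge2m\ \ (m\ge2). \tag{2.1}
$$
Put $\langle n\rangle=1+|n|$. On a regular site $|\omega_m-\Omega|n||\ge\Omega/2$. Factoring the difference of squares gives
$$
|\omega_m^2-\Omega^2n^2|\ge\tfrac13\langle n\rangle\ \text{ on regular sites},\qquad |\omega_m^2-\Omega^2n_m^2|\ge\tfrac13|\delta_m|\langle n_m\rangle. \tag{2.2}
$$

Let $e_m=\sin mx$ and $H=H^1_0((0,\pi);\mathbb C)$, with norm $\|\sum g_me_m\|^2=\sum m^2|g_m|^2$. Then $\sup|g|\le C\|g\|$ and $\|g\tilde g\|\le C\|g\|\|\tilde g\|$. Let $X_s$ be the complex Banach space of series $v=\sum_nv_ne^{in\Omega t}$ with $v_n=v_{-n}\in H$ and
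$$
\|v\|_s=\sup_n\,e^{\sigma|n|}\langle n\rangle^s\|v_n\|<\infty .
$$
We have $f(v)=B(v,v)$, where
$$
B(v,w)_n=\sum_{l+l'=n}(a-b\Omega^2ll')\,v_lw_{l'}. \tag{2.3}
$$
The elementary inequality
$$
\sum_l\langle l\rangle^{-s}\langle n-l\rangle^{-s}\le C\langle n\rangle^{-s}\qquad(2\le s\le5) \tag{2.4}
$$
shows that $B:X_5\times X_5\to X_4$ is bounded.

**2.2)** Let $\Pi$ be the projection on the singular sites. Let $G$ act as division by $\omega_m^2-\Omega^2n^2$ on regular sites and as zero on singular sites. By (2.2), $G:X_4\to X_5$ has norm at most $3$.

**Lemma 1.** *For every sufficiently small $r>0$, independent of $\Omega$, the following holds. Given $z\in\Pi X_5$ with $\|z\|_5<r$, there is a unique $v=V(z)$ with $\|v\|_5\le2r$ and $\Pi v=z$ which solves (1.4) on all regular sites. The map $V$ is holomorphic, is real for real $z$, and satisfies*
$$
V(z)=z+Gf(z)+O(\|z\|_5^3). \tag{2.5}
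$$

*Proof.* The equation to solve is $v=z+Gf(v)$. For small $r$ its right side is a contraction of the ball $\|v\|_5\le2r$. The iterates starting from $0$ are polynomials in $z$, real for real $z$, and bounded by $2\|z\|_5$. They converge uniformly, so the limit is holomorphic. The equation gives $V(z)=z+O(\|z\|_5^2)$, and substituting this back gives (2.5). ∎

Let $\Pi'$ be the projection on the singular sites with $m\ge2$, and let $Z=\Pi'X_5$. Every $z\in\Pi X_5$ has the form
$$
z=q\varphi+\zeta,\qquad \varphi=2\cos\Omega t\,\sin x,\quad q\in\mathbb C,\quad\zeta\in Z.
$$

**Lemma 2.** *For small $|q|$ and $\|\zeta\|_5\le|q|$ we have, in $X_4$,*
$$
\Pi f\big(V(q\varphi+\zeta)\big)=A(\Omega)q^3\varphi+\Pi'f(\zeta)+O\big(|q|^4+|q|^2\|\zeta\|_5\big). \tag{2.6}
$$
*Here $A$ is a real Lipschitz function and $A(\omega_1)>0$.*

*Proof.* Put $\psi=Gf(\varphi)$. By (2.5),
$$
f(V(z))=q^2f(\varphi)+2qB(\varphi,\zeta)+f(\zeta)+2q^3B(\varphi,\psi)+O\big(|q|^4+|q|^2\|\zeta\|_5\big).
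$$
By (2.1), no two of the singular time harmonics $\pm n_m=\pm1,\pm4,\dots$ differ by $1$. Therefore $\Pi f(\varphi)=\Pi B(\varphi,\zeta)=0$, and $f(\zeta)$ does not contain the harmonics $\pm1$. The function $B(\varphi,\psi)$ contains only the harmonics $\pm1,\pm3$, so $2\Pi B(\varphi,\psi)=A(\Omega)\varphi$ for a number $A(\Omega)$. The stated properties of $A$ are checked in Appendix A1. ∎

## 3. The bound on the singular sites

**3.1)** This section proves the following estimate, which requires no arithmetic condition on $\Omega$.

**Lemma 3.** *There is $r_0\in(0,1]$, independent of $\Omega$, with the following property. If $\|v\|_5\le r_0$ and $v$ solves (1.4) on all regular sites, then*
$$
e^{\sigma n_m}\,n_m^4\,m\,|f_{n_m,m}(v)|\le C\big(|\delta_m|+m^{-2}\big)\qquad\text{for all } m\ge2. \tag{3.1}
$$

The idea is that, near the site $(n_m,m)$, the equation reduces to a scalar linear ODE of first order, which has a periodic integrating factor.

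We first remove the exponential weight. Replace each $v_l$ by $e^{\sigma l}v_l$. By (2.3) this multiplies $f_l$ by $e^{\sigma l}$, so the regular equations still hold. The symmetry $v_l=v_{-l}$ is lost, but it is not used in this section. With $p=v_t$ we now have
$$
\|v_l\|\le r_0\langle l\rangle^{-5},\qquad\|p_l\|+\|f_l\|\le C\langle l\rangle^{-4}. \tag{3.2}
$$

Fix $m\ge2$, and write $n=n_m$ and $\rho=|\delta_m|+m^{-2}$. All constants below are independent of $m$. Let $P$ be the projection of $H$ on $e_m$, and let $Q=1-P$. Define the trigonometric polynomials
$$
h=n^4\sum_{|k|\le m/2}p_{n+k}\,e^{ik\Omega t},\qquad F=n^4\sum_{|k|\le m/2}f_{n+k}\,e^{ik\Omega t}.
$$
In these sums $n+k\ge n/2$, so $\|h_k\|+\|F_k\|\le C$. The estimate (3.1) now reads
$$
\|PF_0\|\le C\rho. \tag{3.3}
$$

For $H$-valued Fourier series we write
$$
w\simeq\tilde w\qquad\text{if}\qquad\|w_k-\tilde w_k\|\le C\rho\langle k\rangle^2\ \text{ for all }k\in\mathbb Z .
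$$
This relation is preserved by operators on $H$ of norm at most $C$. Since $\langle k-l\rangle\le\langle k\rangle\langle l\rangle$, it is also preserved under multiplication by any scalar or $H$-valued function $g$ with
$$
\sum_l\langle l\rangle^2\|g_l\|\le C. \tag{3.4}
$$
By (3.2), $p$ is such a function.

**3.2)** We begin by linearizing $f$ near the harmonic $n$.

**Lemma 4.** $F\simeq2b\,ph$.

*Proof.* Both sides have bounded coefficients. This settles the case $|k|>m/2$, where $\rho\langle k\rangle^2\ge1/4$.

Let $|k|\le m/2$. By (2.4), the term $av^2$ contributes $O(1/n)=O(m^{-2})$ to $F_k$. It remains to study
$$
(p^2)_{n+k}=\sum_{l+l'=n+k}p_lp_{l'} .
$$
Since $n\ge2m$, at most one of $l,l'$ lies within $m/2$ of $n$. The terms in which one of them does add up to $2n^{-4}(ph)_k$.

In the other terms we may assume $l'\ge l$, by symmetry. Then $l'\ge n/4$, so $\|p_{l'}\|\le Cn^{-4}$. Also $\langle k\rangle\langle l\rangle\ge|k-l|=|l'-n|>m/2$. The sum of these terms therefore has norm at most
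$$
Cn^{-4}\sum_l\frac{\langle k\rangle^2\langle l\rangle^2}{m^2}\,\|p_l\|\le Cn^{-4}m^{-2}\langle k\rangle^2. \qquad∎
$$

Next we use the regular equations. Define an operator $T$ on $H$, of norm at most $1/4$, by
$$
Te_m=0,\qquad Te_j=\frac{i}{4(j-m)}\,e_j\quad(j\ne m).
$$

**Lemma 5.** $Qh\simeq m^{-1}TF$ *and* $PF-PF_0\simeq2\,\partial_tPh$.

*Proof.* Only the harmonics $|k|\le m/2$ occur. For these put $\nu=\Omega(n+k)$, so that
$$
\nu-\omega_m=\Omega k+\delta_m,\qquad|\nu-m^2|\le C\langle k\rangle,\qquad\nu\ge m^2/C .
$$
By (2.1), $|n+k-n_j|\ge m/2$ for $j\neq m$. Hence the site $(n+k,j)$ is regular unless $(k,j)=(0,m)$, and (1.4) gives
$$
(\omega_j^2-\nu^2)\,h_{k,j}=i\nu F_{k,j},\qquad(k,j)\ne(0,m).
$$

Let $j\ne m$. Then $|\omega_j-\nu|\ge\Omega(m-1)/2\ge m/5$ and $|j^2-m^2|\ge m$. The numbers $\omega_j-\nu$ and $j^2-m^2$ differ by $O(\langle k\rangle)$. So, uniformly in $j$,
$$
\frac{i\nu}{\omega_j^2-\nu^2}=\frac i2\Big(\frac1{\omega_j-\nu}-\frac1{\omega_j+\nu}\Big)=\frac{i}{2(j^2-m^2)}+O\Big(\frac{\langle k\rangle}{m^2}\Big)=\frac{i}{4m(j-m)}+O\Big(\frac{\langle k\rangle}{m^2}\Big).
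$$
The last step uses $\frac{2m}{j^2-m^2}=\frac1{j-m}-\frac1{j+m}$. Since $\|F_k\|\le C$, the first relation follows.

For $j=m$ and $k\ne0$ we get
$$
F_{k,m}=i\Big(2(\nu-\omega_m)-\frac{(\nu-\omega_m)^2}{\nu}\Big)h_{k,m}=\big(2i\Omega k+O(\rho\langle k\rangle^2)\big)h_{k,m}.
$$
Since $\|h_k\|\le C$, this gives the second relation for $k\neq0$. For $k=0$ both of its sides vanish. ∎

The last ingredient is a cancellation between the modes $m+d$ and $m-d$. Here elements of $H$ act on $H$ by multiplication.

**Lemma 6.** *For $g,w\in H$, the operator $PgTwP$ has norm at most $Cm^{-1}\|g\|\|w\|$.*

*Proof.* For $d\in\mathbb Z$ put $\hat g(d)=\frac1\pi\int_0^\pi g(x)\cos(xd)\,\mathrm dx$. This is even in $d$, and $\sum_d\langle d\rangle^2|\hat g(d)|^2\le C\|g\|^2$. The $j$-th sine coefficient of $ge_m$ and the $m$-th sine coefficient of $ge_j$ both equal $\hat g(j-m)-\hat g(j+m)$. Thus $PgTwP$ is $P$ times the number
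$$
\frac i4\sum_{d>-m,\ d\ne0}\frac{\big(\hat g(d)-\hat g(d+2m)\big)\big(\hat w(d)-\hat w(d+2m)\big)}{d}.
$$
Expand the product. The terms $\hat g(d)\hat w(d)/d$ with $0<|d|<m$ cancel in pairs. Every other term contains a coefficient of index at least $m$. We have $\sum_{d\ge m}|\hat g(d)|^2\le Cm^{-2}\|g\|^2$, and likewise for $w$, so the Cauchy–Schwarz inequality gives the bound. ∎

**3.3)** *Proof of Lemma 3.* Put $y=Ph$. By Lemmas 4 and 5,
$$
Qh\simeq\frac{2b}m\,Tp\,(y+Qh),\qquad\frac1m\,Tp\,Qh\simeq\frac1{m^2}\,TpTF\simeq0 .
$$
Hence $Qh\simeq2bm^{-1}Tpy$. Using Lemma 4 once more,
$$
PF\simeq2b\,Pp\,(y+Qh)\simeq2b\,Ppy+\frac{4b^2}{m}\,PpTpy .
$$
The $k$-th coefficient of $PpTpy$ is $\sum_{l,l'}Pp_lTp_{l'}Ph_{k-l-l'}$. It is $O(1/m)$ by Lemma 6 and (3.2). So $PF\simeq2b\,Ppy$.

Since $p=v_t$, we have $Ppy=\alpha_t\,y$, where
$$
\alpha(t)=\frac2\pi\int_0^\pi v(x,t)\sin^2mx\,\mathrm dx .
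$$
The second relation of Lemma 5 now becomes the first order equation
$$
y_t-b\alpha_t\,y\simeq-\tfrac12PF_0. \tag{3.5}
$$

Its integrating factor $E=e^{-b\alpha}$ is periodic. The norm $\sum_l\langle l\rangle^2|g_l|$ on scalar functions is submultiplicative, and by (3.2) the norm of $\alpha$ is at most $Cr_0$. We fix $r_0$ so small that $E-1$ has norm at most $1/2$. Then $E$ satisfies (3.4), and its mean value $E_0$ satisfies $|E_0|\ge1/2$. Multiplying (3.5) by $E$ gives
$$
\partial_t(Ey)\simeq-\tfrac12E\,PF_0 .
$$
The left side has mean zero. Comparing the coefficients with $k=0$, we obtain $|E_0|\,\|PF_0\|\le C\rho$. This proves (3.3). ∎

## 4. Proof of Proposition 1

We fix $r\le r_0/2$ in Lemma 1, so that Lemma 3 applies to every $V(z)$, including complex $z$. In 4.1–4.3 we assume $\Omega=\omega_1-\varepsilon$ and $\varepsilon K\le\kappa$, where $K=K(\Omega)$ and $\kappa$ is small. Since $K\ge1$, we also have $\varepsilon\le\kappa$.

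**4.1)** *The singular sites with $m\ge2$.* We look for $v=V(q\varphi+q^2\xi)$ with $\xi\in Z$. This function is defined and holomorphic for $|q|<q_1$ and $\|\xi\|_5<2$, with a constant $q_1\in(0,1/2]$ independent of $\Omega$. The equations on the sites in question are $q^2\xi=\Phi(q,\xi)$, where
$$
\Phi(q,\xi)_{\pm n_m,m}=\frac{f_{n_m,m}\big(V(q\varphi+q^2\xi)\big)}{\omega_m^2-\Omega^2n_m^2},\qquad m\ge2 .
$$
The $n_m$ are distinct, so the norm of $Z$ is
$$
\|\xi\|_5=\sup_{m\ge2}\,e^{\sigma n_m}\langle n_m\rangle^5\,m\,|\xi_{n_m,m}| .
$$
Lemma 3 and (2.2) therefore give $\Phi(q,\xi)\in Z$ and $\|\Phi(q,\xi)\|_5\le CK$.

Each component of $\Phi$ is holomorphic, and by (2.6) it vanishes to order at least four at $q=0$. The Schwarz lemma, applied to each component, improves the bound to
$$
\|\Phi(q,\xi)\|_5\le CK|q|^4. \tag{4.1}
$$
Cauchy's estimates, also applied to each component, show that $\Phi$ is continuous with values in $Z$. They also show that its Lipschitz constant in $\xi$ on the ball $\|\xi\|_5\le1$ is at most $CK|q|^4$.

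Set
$$
q_0=\sqrt{2\omega_1/A(\omega_1)},\qquad I=\big[\tfrac12q_0\sqrt\varepsilon,\ 2q_0\sqrt\varepsilon\big].
$$
For $q\in I$ we have $CKq^2\le4Cq_0^2\kappa\le1/2$, if $\kappa$ is small. So $\xi\mapsto q^{-2}\Phi(q,\xi)$ is a contraction of the closed unit ball of $Z$, uniformly in $q\in I$. Its fixed point $\xi(q)$ is real and depends continuously on $q$.

**4.2)** *The sites $(\pm1,1)$.* By (2.6), the only remaining equation is
$$
(\omega_1^2-\Omega^2)q=A(\Omega)q^3+O(q^4).
$$
For $q\in I$ it takes the form
$$
2\omega_1\varepsilon-A(\omega_1)q^2=R(q),
$$
where $R$ is real, continuous and $O(\varepsilon^{3/2})$. At the endpoints of $I$ the left side equals $\frac32\omega_1\varepsilon$ and $-6\omega_1\varepsilon$. For small $\kappa$ the intermediate value theorem gives a root $q\in I$, and the equation shows that $q=q_0\sqrt\varepsilon+O(\varepsilon)$.

We have found a real solution $v\in X_5$ of all the equations (1.4). By (2.5),
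$$
\|v-q_0\sqrt\varepsilon\,\varphi\|_5\le C\varepsilon ,
$$
which implies (1.3).

**4.3)** *Decay in $m$.* Write (1.4) as
$$
m^4v_{n,m}=(\Omega^2n^2-\mu)\,v_{n,m}+f_{n,m}. \tag{4.2}
$$
Since $\|v\|_5+\|f(v)\|_4\le C\sqrt\varepsilon$, this gives
$$
\Big(\sum_mm^{10}|v_{n,m}|^2\Big)^{1/2}\le C\sqrt\varepsilon\,e^{-\sigma|n|}\langle n\rangle^{-3}. \tag{4.3}
$$
By the Cauchy–Schwarz inequality, the norm of $v_n$ in $C^4[0,\pi]$ obeys the same bound. Thus $v$ is a classical solution, analytic in $t$.

By (2.3) and (2.4), $\|f_n\|_{C^3[0,\pi]}\le C\varepsilon e^{-\sigma|n|}$. Since $f_n(0)=f_n(\pi)=0$, three integrations by parts give
$$
|f_{n,m}|\le C\varepsilon\,e^{-\sigma|n|}m^{-3}.
$$
By (4.3), the other term on the right of (4.2) is at most $C\sqrt\varepsilon\,e^{-\sigma|n|}m^{-5}$ in modulus. Hence $|v_{n,m}|\le C\sqrt\varepsilon\,e^{-\sigma|n|}m^{-7}$. This is (1.2), and part (i) is proved.

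**4.4)** *Proof of (ii).* Suppose such a sequence exists, and define the spaces $X_s$ with $\sigma/2$ in place of $\sigma$. Along the sequence $u_{\pm1,1}\to c/2$, and every other $u_{n,m}$ tends to $0$. The uniform bound in (1.2) and dominated convergence give $v=q\varphi+o(q)$ in $X_5$, where $q=v_{1,1}$ is real, nonzero and tends to $0$.

By the uniqueness in Lemma 1, $v=V(q\varphi+\zeta)$ with $\|\zeta\|_5=o(q)$. Formula (2.6) and the equation on the site $(1,1)$ then give
$$
\omega_1^2-\Omega^2=\big(A(\omega_1)+o(1)\big)q^2>0 .
$$
This contradicts $\Omega>\omega_1$. ∎

## 5. Proof of Proposition 2

Let $\Omega=\omega_1-\varepsilon$ and fix $N\ge2$. The quantity $|\delta_m|=\operatorname{dist}(\omega_m,\Omega\mathbb Z)$ is continuous in $\Omega$. Since $\mu$ is nonresonant, there is $d_N>0$ such that
$$
|\delta_m|\ge d_N\qquad\text{for }2\le m\le N\text{ and all sufficiently small }\varepsilon. \tag{5.1}
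$$

(i) Let $\bar\varepsilon$ be small, and suppose that $\varepsilon\in(0,\bar\varepsilon)$ violates (1.5) for some pair $(n,m)$. Then $m>N$ by (5.1). Also $n=n_m$, so $m^2/2\le n\le2m^2$. Each such pair excludes a subset of $(0,\bar\varepsilon)$ of measure at most $2\bar\varepsilon m^{-3/2}/n$. Therefore
$$
\operatorname{meas}\big((0,\bar\varepsilon)\setminus\mathcal G\big)\le\sum_{m>N}\ \sum_{m^2/2\le n\le2m^2}\frac{2\bar\varepsilon}{m^{3/2}\,n}\le C\bar\varepsilon N^{-1/2}.
$$
Divide by $\bar\varepsilon$, let $\bar\varepsilon\to0$, and then let $N\to\infty$.

(ii) For small $\varepsilon\in\mathcal G$, use (5.1) when $m\le N$ and (1.5) when $m>N$. This gives
$$
\varepsilon K(\Omega)\le\varepsilon+\varepsilon/d_N+N^{-1/2}.
$$
Let $\varepsilon\to0$, and then let $N\to\infty$. ∎

## Appendix A1. The cubic coefficient

Put $\beta=b\Omega^2$ and $\sin^2x=\sum_mc_me_m$. Then
$$
c_1=\frac8{3\pi},\qquad c_2=0,\qquad\sum_mc_m^2=\frac2\pi\int_0^\pi\sin^4x\,\mathrm dx=\frac34 .
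$$
In particular $c_1^2>0.7$ and $\sum_{m\ge3}c_m^2<0.05$. From (2.3),
$$
f(\varphi)_0=2(a+\beta)\sin^2x,\qquad f(\varphi)_{\pm2}=(a-\beta)\sin^2x,\qquad B(\varphi,\psi)_1=\big(a\psi_0+(a+2\beta)\psi_2\big)\sin x .
$$
The first sine coefficient of $e_m\sin x$ is $c_m$. Since $\psi=Gf(\varphi)$, we obtain
$$
A(\Omega)=\sum_{m\ge1}c_m^2\left[\frac{4a(a+\beta)}{\omega_m^2}+\frac{2(a+2\beta)(a-\beta)}{\omega_m^2-4\Omega^2}\right]. \tag{A1.1}
$$
The denominators are bounded away from zero, so $A$ is Lipschitz.

Now take $\Omega=\omega_1$ and put $S=a^2+\beta^2>0$. For $m=1$ the bracket equals
$$
\frac{10a^2+10a\beta+4\beta^2}{3\omega_1^2}\ge\frac S4,
$$
because the form $9a^2+10a\beta+3\beta^2$ is positive definite and $3\omega_1^2<4$.

For $m\ge3$ both denominators exceed $76$, and the numerators are at most $6S$ and $5S$ in modulus. So the bracket is at most $S/6$ in modulus. Altogether
$$
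A(\omega_1)\ge\Big(\frac{0.7}4-\frac{0.05}6\Big)S=\frac S6>0. \qquad∎
$$
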